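\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\\}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Lipschitz stability without internal measurement\\ for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Lipschitz estimates for the anti-diffusion coefficient of the 1-d Kuramoto-Sivashinsky equation require the state in the whole domain at some positive time. We remove this requirement by a choice of the boundary input. For one explicit input, which blows up at the final time, the flux at one end point determines the coefficient through a reconstruction formula, with Lipschitz constant less than $38$. The initial state, the source and the diffusion coefficient may all be unknown. For smooth inputs of amplitude $V$, the estimate holds up to a negative power of $V$, even for time-dependent coefficients. The effect is nonlinear: for the linear equation, stability is at best logarithmic, whatever the input. The proof makes a shock form at a chosen interior point, and controls it by a Carleman inequality whose weight depends on the solution.
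\end{abstract}

{\bf Keywords:} Inverse problem, Kuramoto-Sivashinsky equation, Carleman estimate, shock formation

\vspace{0.2cm}
{\bf AMS subject classifications:} 35R30, 35K55, 35L67.

\section{Introduction}

This paper deals with the recovery of a coefficient of a parabolic equation from boundary observations of one solution. The main tool for such problems is the method of Bukhgeim and Klibanov \cite{BK}, based on Carleman estimates. Imanuvilov and Yamamoto \cite{IY98} used it to obtain Lipschitz stability in the parabolic case. Their theorem and its many successors need, besides boundary data, the state in the whole domain at a time $T_0>0$. One thus has to look inside the medium that one wants to image.

Without this internal measurement, uniqueness is known for second-order equations under various assumptions on the data \cite{Kli,RC,IY23,IY24}. The stability estimates available for space-dependent coefficients are of logarithmic type, even with infinitely many measurements; see for instance \cite{CK}. Since the work of Mandache \cite{Man}, such a loss is understood as a consequence of smoothing, and Koch, R\"uland and Salo \cite{KRS} have shown how general this mechanism is. Lipschitz estimates are known for nonlinear terms that do not depend on the space variable \cite{ChK}.

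We study the Kuramoto-Sivashinsky (K-S) equation, a model of phase turbulence and of flame fronts \cite{KT,Siv}. With diffusion $\sigma=\sigma(x)$ and anti-diffusion $\gamma$, it reads
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
y_t+(\sigma y_{xx})_{xx}+\gamma y_{xx}+yy_x=g, & (t,x)\in Q:=(0,T)\times(0,1),\\
y(t,0)=h_1(t),\quad y(t,1)=h_2(t), & t\in(0,T),\\
y_x(t,0)=h_3(t),\quad y_x(t,1)=h_4(t), & t\in(0,T),\\
y(0,x)=y_0(x), & x\in(0,1).
\end{array}\right.
\end{equation}
We call $h=(h_1,\dots,h_4)$ the input, or the boundary data of $y$.

Baudouin, Cerpa, Cr\'epeau and Mercado \cite{BCCM} proved Lipschitz stability for $\gamma=\gamma(x)$ from the traces of $y_{xx}$ and $y_{xxx}$ at one end point together with $y(T_0,\cdot)$. They assume that $|y_{xx}(T_0,\cdot)|$ is bounded below for the reference solution. A similar result for $\sigma$ is in \cite{Guz}. In \cite{BCCM}, Lipschitz stability without $y(T_0,\cdot)$ is singled out as an open problem for parabolic equations. We address it for \eqref{KS}, when the observer may choose the input.

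For $M\ge1$, let $\mathcal A_M$ be the set of quadruples $(\sigma,\gamma,g,y_0)$ such that
$$
\sigma\ge 1/M,\qquad \|\sigma\|_{C^2([0,1])},\ \|\gamma\|_{C^2(\overline Q)},\ \|g\|_{L^\infty(Q)},\ \|y_0\|_{L^2(0,1)}\le M .
$$
The direct problem needs no smallness assumption. The following statement is standard.

\begin{prop}\label{wp}
Let $(\sigma,\gamma,g,y_0)\in\mathcal A_M$ and $h\in C^1([0,T])^4$. Then \eqref{KS} has a unique solution $y\in C([0,T];L^2)\cap L^2(0,T;H^2)$. It belongs to $L^2(t_*,T;H^4)\cap H^1(t_*,T;L^2)$ for each $t_*>0$.
\end{prop}

Our only measurement is the flux
$$
N(t):=(\sigma y_{xx})_x(t,1)=\sigma(1)y_{xxx}(t,1)+\sigma'(1)y_{xx}(t,1),
$$
and the question is the following.
\begin{quote}
Is there one input $h$ for which $N$ determines $\gamma$ with Lipschitz stability, although the state is never observed inside the domain?
\end{quote}
The answer is positive. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$, and we set
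$$
\kappa:=\ln 2-\frac23>\frac1{38},\qquad \mu:=\frac13\int_0^1\chi(1-\chi).
$$
We write $\tilde N$ for the flux produced by the same input and a second quadruple $(\tilde\sigma,\tilde\gamma,\tilde g,\tilde y_0)$.

\begin{theo}\label{main}
Let $T>0$ and $M\ge1$. There are $V_0>0$, points $\xi_n\in(0,1)$ and an explicit input $h\in C^\infty([0,T))^4$, depending only on $T$ and $M$, with the following properties. The input vanishes near $t=0$, and
$$
|h_1|+|h_2|\le C(T-t)^{-1},\qquad |h_3|+|h_4|\le C(T-t)^{-101/100}.
$$
Set $V_n=2^nV_0$ and $I_n=(T-136/V_n,\,T-68/V_n)$. For every quadruple in $\mathcal A_M$ with $\gamma=\gamma(x)$ and every $n\ge0$,
\begin{equation}\label{formula}
\Big|\gamma(\xi_n)-\frac1\kappa\Big(\mu V_n^{99/100}-\int_{I_n}N\,dt\Big)\Big|\le CV_n^{-1/200},
\end{equation}
where $C=C(T,M)$. For any two such quadruples,
\begin{equation}\label{iso}
\|\gamma-\tilde\gamma\|_{L^\infty(0,1)}=\frac1\kappa\limsup_{n\to\infty}\Big|\int_{I_n}(N-\tilde N)\,dt\Big|
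\le 38\,\sup_{n\ge0}\Big|\int_{I_n}(N-\tilde N)\,dt\Big|<\infty .
\end{equation}
\end{theo}

With an input that is smooth up to time $T$, the same estimate holds up to a polynomially small remainder. The coefficient may then depend on time.

\begin{theo}\label{bounded}
Let $T>0$, $M\ge 1$ and $V\ge V_0(T,M)$. There are an explicit input $h\in C^\infty([0,T])^4$ and finitely many disjoint intervals $J_j\subset(0,T)$, depending only on $T$ and $V$, with the following properties. The input vanishes near $t=0$, $|h_1|,|h_2|\le3V$ and $\|h\|_{C^2}\le V^4$. For any two quadruples in $\mathcal A_M$,
\begin{equation}\label{stabV}
\|\gamma-\tilde\gamma\|_{L^\infty(Q)}\le 38\,\max_j\Big|\int_{J_j}(N-\tilde N)\,dt\Big|+C(T,M)\,V^{-1/200}.
\end{equation}
In particular, if $\eta>0$ is small and $V=\eta^{-200/801}$, then
\begin{equation}\label{holder}
\|N-\tilde N\|_{L^1(0,T)}\le\eta\|h\|_{C^2}\quad\Longrightarrow\quad\|\gamma-\tilde\gamma\|_{L^\infty(Q)}\le C\eta^{1/801}.
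\end{equation}
\end{theo}

The next result shows that the blow-up in Theorem \ref{main}, the remainder in \eqref{stabV} and the nonlinearity are all needed.

\begin{theo}\label{neg}
(i) Let $h\in C^1([0,T])^4$, and let $(\sigma,\gamma,g,y_0)\in\mathcal A_M$ have flux $N$. Let $N_k$ be the flux obtained when $\gamma$ is replaced by $\gamma_k=\gamma+k^{-3}\sin(kx)$. Then $\|N_k-N\|_{L^2(0,T)}/\|\gamma_k-\gamma\|_{L^2(Q)}\to0$.

(ii) Delete the term $yy_x$ from \eqref{KS}, and take $\sigma=1$, $g=0$, $y_0=0$. There is $c>0$ such that, for every small $\eta>0$, there are $\gamma,\tilde\gamma$ in the unit ball of $C^2([0,1])$ with
$$
\|\gamma-\tilde\gamma\|_{L^\infty(0,1)}\ge c|\ln\eta|^{-6}\quad\text{and}\quad\|N-\tilde N\|_{L^2(0,T)}\le\eta\|h\|_{C^2}
$$
for all smooth inputs $h$ vanishing near $t=0$.
\end{theo}

Some comments are in order.

\begin{rem}
Compared with \cite{BCCM}, we use no internal measurement, no lower bound on $y_{xx}$, no a priori bound on the solution, and no knowledge of $\sigma$, $g$ or $y_0$. In exchange, the input is designed and large, and $\gamma$ is a priori bounded in $C^2$. We know of no earlier Lipschitz or H\"older estimate, from boundary data alone, for a coefficient of a parabolic equation that is an arbitrary function of the space variable. The exponents have not been optimized.
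\end{rem}

\begin{rem}
The data in \eqref{iso} are one number for each dyadic time interval. Their supremum is dominated by the $L^1(0,T)$ norm of $N-\tilde N$, hence by the $H^1(0,T)$ norm used in \cite{BCCM}. By \eqref{iso}, those stronger norms are infinite when $\gamma\ne\tilde\gamma$, so the supremum is the meaningful quantity. The gain is not just an amplification of the signal: in \eqref{holder} the error is measured relative to the input, and Theorem \ref{neg}(ii) excludes such an estimate for the linear equation.
\end{rem}

\begin{rem}
The mechanism is as follows. At amplitude $V$ and on the time scale $1/V$, the K-S equation is close to the inviscid Burgers equation. We raise the state from $V$ to $2V$ by a compression wave that becomes a shock at $x=\xi$. Before that point $y_x=-(\ln y)_t$, so $\int y_x\,dt=-\ln2$. After it, the jump $V$ travels at speed $3V/2$, so $\int y_x\,dt=-2/3$. Hence $\int y_{xx}\,dt$ is $\kappa$ times the Dirac mass at $\xi$. The term $\gamma y_{xx}$ therefore removes the mass $\kappa\gamma(\xi)$, and this loss is read at the outflow boundary.
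\end{rem}

\begin{rem}
The change of unknown $y(t,x)\mapsto-y(t,1-x)$ gives the same results with the measurement at $x=0$.
\end{rem}

Several ideas come from earlier work. Nonlinearity was used as a tool for inverse problems in \cite{KLU}, and shocks were used to identify the flux of an inviscid conservation law in \cite{HPR}. Estimate \eqref{stabV} has the form of the increasing stability estimates of \cite{HI}, with amplitude in place of frequency. Inputs are placed in successive time intervals in \cite{KLLY}. Flushing a domain by a fast flow is classical in control theory \cite{Cor,Cha}. The main difficulty here is to justify the inviscid limit beyond shock formation, with boundaries and without a maximum principle. For this we test the energy identity against a function of the primitive of the solution. This idea is due to De Lellis, Otto and Westdickenberg \cite{DOW}; their theorem was applied to the K-S equation in \cite{GO} and made quantitative in \cite{LO}. None of these results is needed in our proofs.

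Section \ref{cauchy} contains the proof of Proposition \ref{wp} and shows how to reach large states. The Carleman inequality is proved in Section \ref{carl}. Theorems \ref{main} and \ref{bounded} are proved in Section \ref{inv}, and Theorem \ref{neg} in Section \ref{inst}.

\section{The Cauchy problem with large boundary data}\label{cauchy}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(0,1)$ and $L^\infty(0,1)$, and
$$Lv:=(\sigma v_{xx})_{xx}+\gamma v_{xx}.$$
Constants $C$ depend only on $T$ and $M$, and ``$V$ large'' means $V\ge V_0(T,M)$. Given $V\ge1$ and a time $t_*$, we set
\begin{equation}\label{scale}
\ep=1/V,\qquad\delta=\ep^{1/100},\qquad U(s,x)=\ep\,y(t_*+\ep s,x).
\end{equation}
With $\gamma$ and $g$ evaluated at time $t_*+\ep s$, the equation becomes
\begin{equation}\label{KSe}
U_s+UU_x+\ep LU=\ep^2g .
\end{equation}
The case $\ep=1$ is the original equation.

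Let $Y$ be a regular function with the same boundary data as $U$ on $[0,S]$, where $\ep S\le T$. Set $E=Y_s+YY_x+\ep LY-\ep^2g$. Then $z=U-Y$ has zero boundary data and solves $z_s+(Yz)_x+zz_x+\ep Lz=-E$. Multiplying by $z$ gives
$$
\frac12\frac d{ds}\|z\|^2+\frac\ep{2M}\|z_{xx}\|^2\le\Big(\frac12\|Y_x\|_\infty+\ep M^3\Big)\|z\|^2+\|E\|\,\|z\|.
$$
By Gronwall's lemma,
\begin{equation}\label{energy}
\sup_{[0,S]}\|z\|+\Big(\ep\int_0^S\|z_{xx}\|^2\Big)^{1/2}\le C\exp\Big(\frac12\int_0^S\|Y_x\|_\infty\Big)\Big(\|z(0)\|+\int_0^S\|E\|\Big).
\end{equation}

\noindent\textbf{Proof of Proposition \ref{wp}.} Take $\ep=1$, and let $Y(t,\cdot)$ be the cubic polynomial with boundary data $h(t)$. Estimate \eqref{energy} and the Galerkin method give a solution. Uniqueness follows from the same computation for the difference of two solutions, since $y_x\in L^2(0,T;L^\infty)$.

As $\|zz_x\|\le\|z\|\,\|z_{xx}\|$, we have $z_t+(\sigma z_{xx})_{xx}\in L^2(Q)$. The operator $z\mapsto(\sigma z'')''$ is positive and self-adjoint, with domain $H^4\cap H^2_0$ and form domain $H_0^2$. Since $z(t_*)\in H^2_0$ for almost every $t_*$, maximal regularity gives the last assertion. \qed

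We now bring the state near a large constant, starting from rest or from twice that constant.

\begin{lemm}\label{level}
Let $V$ be large and $c\in\{0,2V\}$. There are $\tau\le V^{-1/3}$ and a smooth function $Y$ on $[0,\tau]\times[0,1]$, depending only on $V$ and $c$, such that $|Y|\le3V$, $Y=c$ near $t=0$, $Y=V$ near $t=\tau$, and the following holds. If $y(t_*+\cdot)$ has the boundary data of $Y$ and $\|y(t_*)-c\|\le V^{2/3}$, then
$$\|y(t_*+\tau)-V\|\le CV^{5/6}.$$
\end{lemm}

\pf Take $(c_0,k)=(V^{2/3},-V^{-1/3})$ if $c=0$, and $(c_0,k)=(2V,V^{-1/3})$ if $c=2V$. Define $\tau$ by $c_0^{-1}+k\tau=V^{-1}$, so that $\frac12V^{-2/3}\le\tau\le V^{-1/3}$. Set
$$
Z=\frac{1+kx}{c_0^{-1}+kt},\qquad Y=Z+\chi(Vt)(c-Z)+\chi\big(V(\tau-t)\big)(V-Z).
$$
Then $Z_t+ZZ_x=0$ and $LY=0$. Moreover $|Z|\le3V$ and $|Z_x|\le2V^{2/3}$, so $|Z_t|\le6V^{5/3}$. It follows that $|Z-c|\le8V^{2/3}$ for $t\le1/V$, and $|Z-V|\le8V^{2/3}$ for $t\ge\tau-1/V$.

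Thus $Y_t+YY_x$ is $O(V^{5/3})$ on these two intervals and zero between them, so $\int_0^\tau\|E\|\le CV^{2/3}$. Finally,
$$\exp\Big(\frac12\int_0^\tau\|Y_x\|_\infty\Big)\le\exp\Big(\frac12\,|\ln(V/c_0)|\Big)\le V^{1/6}.$$
We conclude by \eqref{energy} with $\ep=1$. \qed

\section{A Carleman inequality with a solution-dependent weight}\label{carl}

Let $W$ and $\rho$ be smooth on $[0,S]\times[0,1]$, with
\begin{equation}\label{sub}
W\ge1,\qquad W_s+WW_x=-\rho_x,\qquad\rho\ge0,\qquad\rho(s,0)=0 .
\end{equation}
Let $t_*>0$, and suppose that $U$ has the boundary data of $W$. Then $w=U-W$ belongs to $L^2(0,S;H^4\cap H_0^2)\cap H^1(0,S;L^2)$ and solves
\begin{equation}\label{eqw}
w_s+\big(Ww+\tfrac12w^2\big)_x+\ep Lw=\rho_x+r,\qquad r:=\ep^2g-\ep LW .
\end{equation}
We introduce the accumulated inflow flux and a primitive of $w$:
$$
B(s)=\ep\int_0^s(\sigma w_{xx})_x(s',0)\,ds',\qquad\phi(s,x)=\int_0^xw(s,x')\,dx'-B(s).
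$$
Integrating \eqref{eqw} over $(0,x)$ gives
\begin{equation}\label{HJ}
\phi_s+Ww+\tfrac12w^2+\ep(\sigma w_{xx})_x=\rho+R,\qquad R:=\int_0^x(r-\ep\gamma w_{xx})\,dx' .
\end{equation}
Note that $|R|\le\|r\|_\infty+\ep M\|w_{xx}\|$. If $\zeta=\zeta(x)$ is smooth, equal to $1$ near $0$ and to $0$ near $1$, testing \eqref{eqw} against $\zeta$ gives
\begin{multline}\label{Bid}
B(s)=\Big[\int_0^1\zeta w\Big]_0^s+\int_0^s\!\!\int_0^1\Big(-\zeta_x\big(Ww+\tfrac12w^2\big)\\
+\ep w\big((\sigma\zeta_{xx})_{xx}+(\gamma\zeta)_{xx}\big)-\zeta(\rho_x+r)\Big).
\end{multline}

For $\la\ge1$ and $0<\beta\le1$, the weight and the weighted energy are
$$
\psi=e^{-\la(\phi+\beta x)},\qquad F(s)=\int_0^1\psi w^2\,dx .
$$
Thanks to the term $\phi$ in the weight, the next inequality needs no smallness of $w$.

\begin{theo}\label{Carleman}
There is $C=C(M)$ such that, for almost every $s$,
\begin{equation}\label{C}
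F'+\frac{\la\beta}3F\le\big(\|W_x\|_\infty+\omega\big)F+2\int_0^1\psi w(\rho_x+r)\,dx,
\end{equation}
where $\omega(s)=C\ep\la^4(1+\|w\|)^3(1+\|w_{xx}\|)+\la\|r\|_\infty$.
\end{theo}

\pf We have $\psi_s=-\la\phi_s\psi$, $\psi_x=-\la(w+\beta)\psi$ and
$$
2ww_s=-\big(Ww^2+\tfrac23w^3\big)_x-W_xw^2-2\ep wLw+2w(\rho_x+r).
$$
We use \eqref{HJ} and integrate by parts. There are no boundary terms, because $w\in H_0^2$. We find
$$
F'=\la P_1+\ep P_2-\int_0^1\big(W_x+\la\rho+\la R\big)\psi w^2+2\int_0^1\psi w(\rho_x+r),
$$
where
\begin{align*}
P_1&=\int_0^1\psi w^2\Big(Ww+\tfrac12w^2-(w+\beta)\big(W+\tfrac23w\big)\Big),\\
P_2&=-\int_0^1\sigma w_{xx}\Big(\la(\psi w^2)_x+2(\psi w)_{xx}\Big)-2\int_0^1\gamma\psi ww_{xx}.
\end{align*}
The term with $\la\rho$ is nonpositive, and the term with $\la R$ is accounted for in $\omega$. The bracket in $P_1$ equals
$$
-\tfrac16(w+2\beta)^2+\tfrac23\beta^2-\beta W\le-\beta/3,
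$$
so $P_1\le-\beta F/3$.

To estimate $P_2$, set $K=\la(1+\|w\|_\infty)$, $G=\int\psi w_x^2$ and $D=\int\psi w_{xx}^2$. From $|\psi_x|\le K\psi$ and $|\psi_{xx}|\le(K^2+\la|w_x|)\psi$ we get
$$
\big|\la(\psi w^2)_x+2(\psi w)_{xx}-2\psi w_{xx}\big|\le C\psi\big(K|w_x|+K^2|w|\big).
$$
One integration by parts gives $G\le(FD)^{1/2}+K(FG)^{1/2}$, hence $G\le2(FD)^{1/2}+K^2F$. By Young's inequality,
$$
P_2\le-\frac2MD+C\big(KF^{1/4}D^{3/4}+K^2F^{1/2}D^{1/2}\big)\le CK^4F .
$$
Since $\|w\|_\infty^4\le4\|w\|^2\|w_x\|^2\le4\|w\|^3\|w_{xx}\|$, this proves \eqref{C}. \qed

We will always have $S\le68$. If $\Lambda\ge1$ bounds both $\sup\|w\|$ and $(\ep\int_0^S\|w_{xx}\|^2)^{1/2}$, then
\begin{equation}\label{omega}
\int_0^S\omega\le C\ep^{1/2}\la^4\Lambda^4+C\la\sup|r| .
\end{equation}
When this integral is at most $1$, Gronwall's lemma gives, for constants $a,b>0$,
\begin{equation}\label{gron}
F'+aF\le\omega F+b\quad\Longrightarrow\quad F(s)\le3\big(F(0)e^{-as}+b/a\big).
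\end{equation}

As a first application, a constant input flushes out perturbations in a bounded rescaled time.

\begin{lemm}\label{flush}
Let $V$ be large, $c\in\{1,2\}$ and $S\in[64,65]$. If $U$ has the boundary data of the constant $c$ on $[0,S]$ and $\|U(0)-c\|\le\delta^{1/3}$, then $\|U(S)-c\|\le C\ep^{7/4}$.
\end{lemm}

\pf Take $W=c$ and $\rho=0$, so that $r=\ep^2g$. By \eqref{energy}, $\sup\|w\|\le C\delta^{1/3}$ and we may take $\Lambda=1$. Identity \eqref{Bid} with $\zeta=\chi$ gives $|B|\le C\delta^{1/3}$. Hence $|\phi|\le1/2$.

Choose $\beta=1$ and $\la=\frac14\ln(1/\ep)$. Then $e^{-3\la/2}\le\psi\le e^{\la/2}$, and $\int_0^S\omega\le1$ by \eqref{omega}. Inequality \eqref{C} yields $F'+\frac\la4F\le\omega F+Ce^{\la/2}\ep^4$. Therefore
$$
\|w(S)\|^2\le Ce^{2\la}\big(e^{-16\la}+\ep^4\big)\le C\ep^{7/2}.
$$
\qed

\section{Inverse problem}\label{inv}

We first construct the probing wave. Let $\xi\in[4\delta,1-4\delta]$, and set
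$$
\theta(s)=\chi\Big(\frac{s-2}\delta\Big),\qquad\ell(s)=\int_s^\infty\theta,
$$
$$
X(s,a)=\xi+\delta a+\tfrac32(s-2)-\big(\chi(a)-\tfrac12\big)\ell(s).
$$
Since $X_a=\delta-\chi'(a)\ell(s)\ge\delta$, the map $X(s,\cdot)$ is a diffeomorphism of $\mathbb R$. We define
\begin{equation}\label{W}
W(s,X(s,a))=1+\chi(a),\qquad\rho=\tfrac12(1-\theta)(2-W)(W-1).
\end{equation}
For $s\le2$, $W$ is an exact compression wave of the Burgers equation. For $s\ge2+\delta$, it is a shock smoothed over the width $\delta$. In this section, $\iint$ denotes the integral over $(0,68)\times(0,1)$.

\begin{lemm}\label{wave}
On $[0,68]\times[0,1]$, the pair $(W,\rho)$ satisfies \eqref{sub} and has the following properties.
\begin{enumerate}
\item[(a)] $W\le2$, $W_x\le0$, $W=1$ for $s\le1/2$, $W=2$ for $s\ge3$, and $\int_0^{68}|W_x|\,ds\le1$. The derivatives of $W$ of order $k$, $1\le k\le4$, are bounded by $C\delta^{1-2k}$.
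\item[(b)] $\rho=0$ for $x\le3\delta$, $|\rho_x|\le C/\delta$, $\int_0^1\rho\,dx\le\delta$, and $\int_0^{68}\rho(s,1)\,ds=\mu\delta$.
\item[(c)] $\int_0^{68}(\sigma W_{xx})_x\,ds=0$ at $x=0$ and at $x=1$. For $f\in C^1([0,1])$,
$$\Big|\iint f(x)W_{xx}-\kappa f(\xi)\Big|\le C\delta\|f'\|_\infty .$$
\end{enumerate}
\end{lemm}

\pf Differentiating \eqref{W} gives
\begin{equation}\label{transport}
W_s+vW_x=0,\qquad v:=X_s=\tfrac32+\big(W-\tfrac32\big)\theta\in[1,2].
\end{equation}
Hence $W_s+WW_x=(1-\theta)(W-\frac32)W_x=-\rho_x$. By induction, $\partial_x^kW$ is a bounded function divided by $X_a^{2k-1}$. The bounds on the other derivatives follow from \eqref{transport} and $|\theta^{(k)}|\le C\delta^{-k}$.

Outside the zone $\Gamma=\{0\le a\le1\}$, $W$ is locally constant and $\rho=0$. At $s=2$ this zone lies in $[\xi-\delta/2,\xi+3\delta/2]$, and at $s=2+\delta$ it lies in $[\xi+3\delta/2,\xi+5\delta/2]$. It moves to the right with speed at least $1$, and with speed $3/2$ for $s\ge2+\delta$. This gives the values of $W$ for $s\le1/2$ and $s\ge3$. Since $|W_x|\le W_s$, (a) follows. We also see that, in $\Gamma$,
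\begin{equation}\label{zones}
\theta=1\ \text{ if }x\le\xi-\delta,\qquad\theta=\ell=0\ \text{ if }x\ge\xi+3\delta .
\end{equation}
So $\rho=0$ for $x\le3\delta$. If $\theta\neq1$, then $s\ge2$, and the width of $\Gamma$ is $\delta+\ell\le2\delta$. Along $x=1$ we have $|ds|=\frac23\delta\,|da|$ in $\Gamma$. This proves (b).

Let $m(x)=\int_0^{68}W_x\,ds=-\int_0^{68}W_s/v\,ds$. Then $|m|\le1$. By \eqref{zones}, $m=-\ln2$ on $[0,\xi-\delta]$ and $m=-2/3$ on $[\xi+3\delta,1]$. Thus $(\sigma m')'$ vanishes at both end points, and
$$
\iint fW_{xx}=[fm]_0^1-\int_0^1f'm=\big(\ln2-\tfrac23\big)f(\xi)+O(\delta\|f'\|_\infty).
$$
\qed

The next proposition is the core of the paper. It says that one doubling of the state measures one value of $\gamma$, and leaves the system ready for the next doubling.

\begin{prop}\label{probe}
Let $V$ be large, $(\sigma,\gamma,g,y_0)\in\mathcal A_M$ and $0<t_*<T-68/V$. Assume that $U$, defined by \eqref{scale}, has the boundary data of $W$ on $[0,68]$, and that $\|U(0)-1\|\le\ep^{3/2}$. Then $\|U(68)-2\|\le C\ep^{7/4}$ and
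\begin{equation}\label{read}
\Big|\int_{t_*}^{t_*+68/V}N\,dt-\mu\delta V+\kappa\gamma(t_*,\xi)\Big|\le C\delta^{1/2}.
\end{equation}
\end{prop}

\pf We use the notation of Section \ref{carl}, with $S=68$ and
$$\la=\delta^{-8}.$$
Recall that $\ep=\delta^{100}$. By Lemma \ref{wave}, $|r|\le C\ep\delta^{-7}$.

\step{Step 1. A rough energy bound}
Let $Y(s,\cdot)$ be the cubic polynomial with the boundary data of $W(s,\cdot)$. Its coefficients are bounded by $C(1+|W_x(s,0)|+|W_x(s,1)|)$. By Lemma \ref{wave}(a), $\int_0^{68}\|Y_x\|_\infty\le C$ and $|E|\le C\delta^{-3}$. Apply \eqref{energy} to $U-Y$. Since $|Y-W|+|(Y-W)_{xx}|\le C\delta^{-3}$, we get
\begin{equation}\label{rough}
\sup\|w\|+\Big(\ep\iint w_{xx}^2\Big)^{1/2}\le C\delta^{-3}.
\end{equation}
By \eqref{omega}, $\int_0^{68}\omega\le C\ep^{1/2}\delta^{-44}+C\ep\delta^{-15}\le1$. Hence \eqref{gron} is available. At $s=0$ we have $|\phi|\le\ep^{3/2}$, so $F(0)\le2\ep^3$ for every $\beta$.

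Let $[0,s_*]$ be the largest subinterval of $[0,68]$ starting at $0$ on which $|B|\le1/\la$. In Steps 2 and 3 we work on this interval. There, $\psi(s,0)=e^{\la B(s)}\in[e^{-1},e]$.

\step{Step 2. A lower bound for the primitive}
We apply the Carleman inequality with $\beta=\delta$. We have
$$\psi_x=-\delta^{-7}\psi-\delta^{-8}w\psi\le-\tfrac12\delta^{-7}\psi+\delta^{-9}\psi w^2 .$$
Integrating in $x$, we obtain
\begin{equation}\label{hardy}
\|\psi\|_\infty\le3+\delta^{-9}F,\qquad\int_0^1\psi\le6\delta^7+2\delta^{-2}F .
\end{equation}
Since $|\rho_x+r|\le C/\delta$, the last term of \eqref{C} is at most
$$C\delta^{-1}\Big(F+\int_0^1\psi\Big)\le C\delta^{-3}F+C\delta^6 .$$
Also $\|W_x\|_\infty\le C/\delta$. Thus $F'+\frac14\delta^{-7}F\le\omega F+C\delta^6$, and \eqref{gron} gives $F\le C\delta^{13}$. Returning to \eqref{hardy}, we find
\begin{equation}\label{lower}
e^{-\la(\phi+\delta x)}\le4 .
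\end{equation}

\step{Step 3. The flux at the inflow boundary}
We now apply the Carleman inequality with $\beta=1$. By \eqref{lower}, the new weight satisfies $\psi\le4e^{-\la x/2}$. Since $\rho=0$ for $x\le3\delta$,
$$
\int_0^1\psi(\rho_x+r)^2\le C\delta^{-2}e^{-\la\delta}+C\ep^2\delta^{-14}\la^{-1}\le C\ep^2\delta^{-6}.
$$
By Young's inequality, \eqref{C} gives $F'+\frac\la6F\le\omega F+C\ep^2\delta^2$. Hence $\la F\le C\ep^2\delta^2$.

On $[0,1/\la]$ we have $|\partial_xe^{-\la\phi/2}|\le\la\psi^{1/2}|w|$. So the oscillation of $e^{-\la\phi/2}$ on this interval is at most $(\la F)^{1/2}\le C\ep\delta$. Its value at $x=0$ is at least $e^{-1/2}$. Therefore $\psi\ge1/(4e)$ on $[0,1/\la]$, and
\begin{equation}\label{layer}
\la\int_0^{1/\la}w^2\,dx\le C\ep^2\delta^2,\qquad\la\int_0^{1/\la}|w|\,dx\le C\ep\delta .
\end{equation}
Take $\zeta(x)=\chi(\la x)$ in \eqref{Bid}. We have $\zeta\rho_x=0$, $\ep\la^3\le1$ and $|r|/\la\le C\ep\delta$. So \eqref{layer} gives
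\begin{equation}\label{Bsmall}
|B(s)|\le C\ep\delta .
\end{equation}
This is less than $1/(2\la)$. By continuity $s_*=68$, and \eqref{lower}--\eqref{Bsmall} hold on $[0,68]$.

\step{Step 4. Convergence through the shock}
By \eqref{lower}, $\Phi:=\phi+2\delta$ is nonnegative. It is at most $3\delta$ at $s=0$, and also for $x\le1/\la$, by \eqref{layer} and \eqref{Bsmall}. Multiply \eqref{HJ} by
$$\zeta(x)=\min\{\la x,\ 1,\ \ep^{-1/3}(1-x)\}$$
and use $w=\Phi_x$. This gives
$$
\frac d{ds}\int_0^1\zeta\Phi+\frac12\int_0^1\zeta w^2=\int_0^1(\zeta W)_x\Phi+\ep\int_0^1\zeta_x\sigma w_{xx}+\int_0^1\zeta(\rho+R).
$$
Since $W_x\le0$, the function $(\zeta W)_x$ is at most $2\la$ on $[0,1/\la]$ and is nonpositive elsewhere. So the first term on the right is at most $6\delta$. Next, $\|\zeta_x\|\le2\ep^{-1/6}$. By \eqref{rough}, the time integral of the second term is at most $C\ep^{1/3}\delta^{-3}\le\delta$. That of the third term is at most $C\delta$, by Lemma \ref{wave}(b) and \eqref{rough}. As $\Phi\ge0$, we obtain $\iint\zeta w^2\le C\delta$.

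The region $x\le1/\la$ is covered by \eqref{layer}. Since $w=w_x=0$ at $x=1$, the region $x\ge1-\ep^{1/3}$ contributes at most $\ep^{4/3}\iint w_{xx}^2\le C\ep^{1/3}\delta^{-6}\le\delta$. Hence
\begin{equation}\label{L2}
\iint w^2\le C\delta .
\end{equation}
In particular, $\|w(s_1)\|\le\delta^{1/3}$ for some $s_1\in[3,4]$. Since $W=2$ on $[s_1,68]$, Lemma \ref{flush} gives $\|U(68)-2\|\le C\ep^{7/4}$.

\step{Step 5. The mass balance}
By the change of variables and Lemma \ref{wave}(c),
$$
\int_{t_*}^{t_*+68/V}N\,dt=\int_0^{68}(\sigma U_{xx})_x(s,1)\,ds=\int_0^{68}(\sigma w_{xx})_x(s,1)\,ds .
$$
Integrate \eqref{eqw} over $(0,68)\times(0,1)$ and divide by $\ep$. Using Lemma \ref{wave}(b) and (c), we get
\begin{multline*}
\int_{t_*}^{t_*+68/V}N\,dt=\frac{\mu\delta}\ep-\iint\gamma W_{xx}\\
-\iint\gamma_{xx}w+\frac{B(68)}\ep-\frac1\ep\Big[\int_0^1w\Big]_0^{68}+\ep\iint g .
\end{multline*}
The four terms on the last line are $O(\delta^{1/2})$, $O(\delta)$, $O(\ep^{1/2})$ and $O(\ep)$, by \eqref{L2}, \eqref{Bsmall} and the bounds on $w(0)$ and $w(68)$. Replacing $\gamma$ by $\gamma(t_*,\cdot)$ in $\iint\gamma W_{xx}$ costs at most $C\ep\delta^{-3}$. Lemma \ref{wave}(c) then gives \eqref{read}. \qed

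It remains to put such waves one after another. Each piece of input used below is constant near the ends of its time interval, so the resulting inputs are smooth.

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Take $V_0$ large, with $V_0^{-1/3}+200/V_0<T$. Set $t_n=T-136/V_n$ and $\delta_n=V_n^{-1/100}$. Then $I_n=(t_n,t_{n+1})$ has length $68/V_n$. Choose $\xi_n\in[4\delta_n,1-4\delta_n]$ so that every point of $[0,1]$ is a limit point of $(\xi_n)$. The input consists of:
\begin{itemize}
\item zero, followed by the input of Lemma \ref{level} with $c=0$ and $V=V_0$, ending at time $t_0-64/V_0$;
\item the boundary data of the constant $V_0$ on $[t_0-64/V_0,t_0]$;
\item on $I_n$, the boundary data of $V_nW(V_n(t-t_n),x)$, where $W$ is built with $\delta_n$ and $\xi_n$.
\end{itemize}
The growth bounds follow from Lemma \ref{wave}(a). Proposition \ref{wp} gives the solution on each $[0,T']$ with $T'<T$.

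While the input is zero, \eqref{energy} gives $\|y\|\le C\le V_0^{2/3}$. Lemmas \ref{level} and \ref{flush} then show that
\begin{equation}\label{ind}
\|y(t_n)/V_n-1\|\le V_n^{-3/2}
\end{equation}
for $n=0$. Suppose that \eqref{ind} holds for some $n$. Proposition \ref{probe} gives \eqref{formula} and
$$\|y(t_{n+1})/V_{n+1}-1\|\le CV_n^{-7/4}\le V_{n+1}^{-3/2}.$$
So \eqref{formula} holds for all $n$. Subtracting the formulas for two quadruples, we obtain
$$
\int_{I_n}(N-\tilde N)\,dt=-\kappa(\gamma-\tilde\gamma)(\xi_n)+O(V_n^{-1/200}).
$$
By the choice of $(\xi_n)$, this implies \eqref{iso}. \qed

\noindent\textbf{Proof of Theorem \ref{bounded}.}
Let $t_j=jV^{-1/4}$ and $J_j=(t_j,t_j+68/V)$ for $1\le j\le TV^{1/4}-1$. Let $\xi_j$ run cyclically through the multiples of $\delta$ in $[4\delta,1-4\delta]$. One cycle lasts at most $V^{-1/4}/\delta\le\delta$. Hence every point of $Q$ is within $C\delta$ of some $(t_j,\xi_j)$.

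For each $j$, we apply the input of Lemma \ref{level} so that it ends at $t_j-64/V$, with $c=0$ if $j=1$ and $c=2V$ otherwise. We then impose the constant $V$ until $t_j$. On $J_j$ we use the boundary data of $VW(V(t-t_j),x)$, with $\xi=\xi_j$. The rest of the time we impose a constant, which is $0$ at the beginning and $2V$ after each $J_j$. The explicit formulas and Lemma \ref{wave}(a) give $|h_1|,|h_2|\le3V$ and $\|h\|_{C^2}\le CV^3\delta^{-5}\le V^4$.

We argue by induction on $j$. We have $\|y-c\|\le C$ at time $0$ if $j=1$, and at the end of $J_{j-1}$ otherwise. By \eqref{energy}, a bound $\|y-c\|\le C\le V^{2/3}$ persists while the constant $c$ is imposed. So Lemma \ref{level}, Lemma \ref{flush} and Proposition \ref{probe} apply in turn, and $\|y-2V\|\le1$ at the end of $J_j$. For every $j$ we obtain
$$
\int_{J_j}(N-\tilde N)\,dt=-\kappa(\gamma-\tilde\gamma)(t_j,\xi_j)+O(\delta^{1/2}).
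$$
Since $\gamma-\tilde\gamma$ is bounded in $C^1(\overline Q)$, \eqref{stabV} follows. Under the hypothesis of \eqref{holder}, the right-hand side of \eqref{stabV} is at most $38\eta V^4+CV^{-1/200}\le C\eta^{1/801}$. \qed

\section{Instability results}\label{inst}

\noindent\textbf{Proof of Theorem \ref{neg}(i).}
Let $y_k$ be the solution associated with $\gamma_k$. The function $v=v_k:=k^3(y_k-y)$ has zero initial and boundary data, and solves
$$
v_t+(\sigma v_{xx})_{xx}+\gamma_kv_{xx}+(yv)_x+k^{-3}vv_x=-\sin(kx)\,y_{xx}.
$$
The energy computation of Section \ref{cauchy} bounds $v_k$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$. The terms $(yv)_x$ and $vv_x$ are then bounded in $L^2(Q)$. By maximal regularity, $v_k$ is bounded in $L^2(0,T;H^4)\cap H^1(0,T;L^2)$.

The right-hand side tends weakly to zero in $L^2(Q)$. So every weak limit of $(v_k)$ solves a homogeneous linear problem, and vanishes. By the Aubin-Lions lemma, $v_k\to0$ in $L^2(0,T;C^3([0,1]))$. Thus $k^3\|N_k-N\|_{L^2(0,T)}\to0$, whereas $k^3\|\gamma_k-\gamma\|_{L^2(Q)}\to(T/2)^{1/2}$. \qed

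\noindent\textbf{Proof of Theorem \ref{neg}(ii).}
We use the counting argument of Mandache \cite{Man}. Let $\|\gamma\|_{C^2}\le1$. The operator $A_\gamma=\partial_x^4+\gamma\partial_x^2$ on $H^4\cap H_0^2$ is a lower-order perturbation of a positive self-adjoint operator. Hence there are $p_0,C>0$, independent of $\gamma$, such that
$$\|(p+A_\gamma)^{-1}\|_{L^2\to H^4}\le C\quad\text{in }\Sigma=\{|\arg(p-p_0)|<3\pi/4\}.$$
Let $m_\gamma(p)\in\mathbb C^4$ be the linear form that maps the boundary data of a solution of $pv+v''''+\gamma v''=0$ to $v'''(1)$. Lifting the data by a cubic polynomial, we see that $m_\gamma$ is holomorphic in $\Sigma$, with $|m_\gamma(p)|\le C|p|$.

Extend $h$ to a compactly supported function in $H^2(0,\infty)$ and take Laplace transforms. Plancherel's theorem gives
\begin{equation}\label{planch}
\|N-\tilde N\|_{L^2(0,T)}\le C\|h\|_{C^2}\sup_{\operatorname{Re}p=p_0+1}|p|^{-2}|m_\gamma(p)-m_{\tilde\gamma}(p)| .
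\end{equation}
The functions $p^{-2}m_\gamma$ are uniformly bounded in $\Sigma$, and are $O(2^{-k})$ for $|p|\ge2^k$. The rest of the line $\operatorname{Re}p=p_0+1$ is covered by $Ck$ discs whose doubles lie in $\Sigma$. Rescale each doubled disc to the unit disc. The Taylor coefficients of $p^{-2}m_\gamma$ are then bounded by $C$. Knowing the first $k$ of them up to $2^{-k}$ determines the function on the smaller disc up to $C2^{-k}$.

The coefficients $\gamma$ thus fall into at most $2^{C_1k^3}$ classes, within each of which the supremum in \eqref{planch} is at most $C2^{-k}$. Let $n=\lfloor C_1k^3\rfloor+1$, and fix $b\in C_c^\infty(0,1)$ with $\|b\|_{C^2}=1$. Two of the $2^n$ functions
$$
n^{-2}\sum_{i=0}^{n-1}\alpha_i\,b(nx-i),\qquad\alpha_i\in\{0,1\},
$$
belong to the same class. Their distance in $L^\infty$ is $n^{-2}\|b\|_\infty\ge ck^{-6}$. It remains to choose $k$ of order $|\ln\eta|$ with $C2^{-k}\le\eta$. \qed

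\end{document}
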